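\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mk}{-\!\!\circ\!\!-}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{The Positivity of the Wiretap Secret Key Capacity\\ for Three Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when two terminals, observing $X$ and $Y$, can generate a key at a positive rate that is concealed from a third terminal which observes $Z$ and gives them no help. We answer this question whenever the matrix $P_{XZ}$ or $P_{YZ}$ has rank equal to the alphabet size of $Z$, and whenever $Z$ is a noisy version of a single bit. In both cases the capacity is zero exactly when $Z$ is less noisy than some variable that renders $X$ and $Y$ conditionally independent. We also show that almost every source whose three alphabets have the same size, at least three, yields a key.
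\end{abstract}

\section{Introduction}

Let terminals $\cX$, $\cY$, $\cZ$ hold i.i.d.\ repetitions of the random variables (rvs) $X$, $Y$, $Z$, and let them share a public channel. Ye and Narayan \cite{YN} studied private keys, which two terminals conceal from the third while the third assists them by speaking in public. With this assistance the largest rate of one key is $I(X\wedge Y|Z)$ \cite{AC}, so it is evident when a key exists. If $\cZ$ only listens, we have the wiretap model of \cite{M,AC}. In that model it is not known in general which sources yield any key at all.

The answer is known for special families. These include a bit observed through three independent channels \cite{MW}, and sources in which $Z$ is an erased version of $(X,Y)$ and one of $X$, $Y$ is binary \cite{GGK}. The general criteria in \cite{OW,GGK} involve an unbounded blocklength. Maurer and Wolf \cite{MW} conjectured that the capacity vanishes only if $Z$ can be processed into a rv $J$ given which $X$ and $Y$ are independent. Pauwels, Gisin and Renner \cite{PGR} recently refuted this. Their example rests on a weaker sufficient condition for zero capacity \cite{GA,GGK}, namely that $Z$ be {\it less noisy} than such a $J$. Abin and Gohari \cite{AG} had proposed this condition as the correct form of the conjecture.

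Our main result proves the corrected conjecture under a rank condition which holds for almost every source with $|\cZ|\leq\max\{|\cX|,|\cY|\}$. It also proves it for every source in which $Z$ is a noisy version of a bit, whatever the alphabets. Under the rank condition, the criterion is a finite computation in linear algebra.

The proof uses long blocks in two ways. First, they magnify a small complex phase until it becomes a wrong sign. This gives a necessary condition for zero capacity that holds for all sources, and under the rank condition it forces certain matrices to commute. Their joint eigenspaces define $J$. Second, mixtures of product filters at terminal $\cY$ generate enough functions of $J^n$, at a cost polynomial in $n$, to force the less noisy inequality. The closest earlier use of long blocks known to us is in \cite{PGR}, where parity-check filters settle a one-parameter family of ternary sources.

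\section{Statement of Results}

The source is specified by a pmf $P=P_{XYZ}$ on finite alphabets $\cX$, $\cY$, $\cZ$, each letter of which has positive probability. Terminals $\cX$ and $\cY$ observe $X^n$ and $Y^n$, may randomize locally, and hold an interactive public discussion ${\bf F}$. They then form keys $K$ and $K'$ with values in a set ${\cal K}$. A rate $R$ is {\it achievable} if this can be done with
\[
\Pr\{K\neq K'\}\to0,\qquad \tfrac1n I(K\wedge{\bf F},Z^n)\to0,\qquad
\tfrac1nH(K)\to R,\qquad \tfrac1n\log|{\cal K}|\to R .
\]
The supremum of the achievable rates is the {\it wiretap secret key capacity} $S=S(X;Y\|Z)$.

For functions $a$ on $\cX^n$ and $b$ on $\cY^n$, put
\[
(a*b)(z^n)=\sum_{x^n,y^n}P^n(x^n,y^n,z^n)\,a(x^n)\,b(y^n),\qquad
\langle a,b\rangle=\sum_{z^n}(a*b)(z^n)=E[a(X^n)b(Y^n)].
\]
Let $J$ be a finite-valued rv jointly distributed with $(X,Y)$. We say that $Z$ is {\it less noisy} than $J$ \cite{KM} if $I(U\wedge Z)\geq I(U\wedge J)$ for every pmf of $(U,X,Y)$ with $(X,Y)$ in the support of $P_{XY}$, when $Z$ and $J$ are produced by the channels $P_{Z|XY}$ and $P_{J|XY}$. We shall use two known facts.

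\medskip
\noindent{\bf Fact 1} \cite{GGK}: $S=0$ if and only if, for every $n$ and all nonnegative functions $a_0,a_1$ on $\cX^n$ and $b_0,b_1$ on $\cY^n$,
\begin{equation}
\sum_{z^n}\sqrt{(a_0*b_0)(z^n)\,(a_1*b_1)(z^n)}\;\leq\;
\sqrt{\langle a_0,b_1\rangle\langle a_1,b_0\rangle}.
\label{test}
\end{equation}

\noindent In \cite{GGK} the functions are indicators of disjoint sets. To obtain the form above, append independent uniform rvs to $X$ and $Y$, which does not alter $S$. Disjoint sets then realize any positive rational functions up to scale, and (\ref{test}) is homogeneous and continuous.

\medskip
\noindent{\bf Fact 2} \cite{GA,GGK}: If $X\mk J\mk Y$ and $Z$ is less noisy than $J$, then $S=0$.

\medskip
Our first result holds for every source.

\medskip
\noindent{\bf Theorem 1} ({\it A necessary condition for zero capacity}): Suppose that $S=0$. Let $u,h$ be functions on $\cX$ and $w,k$ functions on $\cY$, with $u,w$ strictly positive and $h,k$ complex. If $h*w=u*k$, then $\langle h,\bar k\rangle$ is real and nonnegative. In particular, real pairs with $h_1*w=u*k_1$ and $h_2*w=u*k_2$ satisfy
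\begin{equation}
\langle h_1,k_2\rangle=\langle h_2,k_1\rangle .
\label{recip}
\end{equation}

With $u=w=1$, the theorem says that a key can be generated whenever $E[h(X)|Z]=E[k(Y)|Z]$ and $E[h(X)\overline{k(Y)}]$ lies off the nonnegative real axis, by however little.

The main result follows. Let $A_y$ be the $|\cX|\times|\cZ|$ matrix with entries $P(x,y,z)$, and let $A=\sum_yA_y$ be the matrix of $P_{XZ}$.

\medskip
\noindent{\bf Theorem 2} ({\it Characterization of zero capacity}): Assume that either

(a) $P_{XZ}$ has rank $|\cZ|$, or

(b) the $|\cX||\cY|\times|\cZ|$ matrix $P$ has rank at most $2$.

\noindent Then the following are equivalent.

(i) $S=0$.

(ii) There is a rv $J$ such that $X\mk J\mk Y$ and $Z$ is less noisy than $J$.

\noindent Under (a), they are also equivalent to the following.

(iii) There are nonzero vectors $d_1,\ldots,d_r\in\R^{\cZ}$ whose sum is the all-ones vector $\one$, and distinct pmfs $\beta_1,\ldots,\beta_r$ on $\cY$, such that $A_yd_j=\beta_j(y)Ad_j$ for all $j,y$, and
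\begin{equation}
\sum_zP(x,y,z)\Big(\sum_j\omega_jd_j(z)\Big)^2\leq\sum_j\omega_j^2\,(A_yd_j)(x)
\qquad\mbox{for all $x$, $y$ and $\omega\in\R^r$}.
\label{psd}
\end{equation}

\medskip
By symmetry, $P_{YZ}$ may replace $P_{XZ}$ in (a), with the roles of $X$ and $Y$ exchanged. Condition (b) holds whenever $(X,Y)\mk L\mk Z$ for a binary rv $L$. It therefore covers every source with binary $Z$, as well as the example in \cite{PGR}.

No search is needed in (iii). If $\Lambda$ is a left inverse of $A$, the $d_j$ must be the components of $\one$ in the joint eigenspaces of the matrices $\Lambda A_y$. Then (\ref{psd}) asks that $|\cX||\cY|$ matrices be positive semidefinite. An inequality of this type is used as a sufficient condition for zero key against a quantum adversary in \cite{SBE,MS}. The new assertion in Theorem 2 is necessity.

\medskip
\noindent{\bf Theorem 3} ({\it Almost every source yields a key}): Let $|\cX|,|\cY|\geq2$. If
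\[
|\cZ|\leq|\cX|+|\cY|-3,
\]
the sources with $S=0$ form a set of Lebesgue measure zero. For binary $Y$ this bound is sharp: when $|\cY|=2$ and $|\cZ|=|\cX|$, they include a nonempty open set.

\medskip
For $|\cZ|<\max\{|\cX|,|\cY|\}$, the first assertion also follows from the null-vector argument familiar from perfect privacy \cite{CMM}. The remaining range includes three alphabets of equal size $q\geq3$. For almost every such source, time sharing lets all three pairs of terminals simultaneously generate private keys of positive rates, with no help from the excluded terminals.

\medskip
\noindent{\bf Theorem 4} ({\it No blocklength suffices}): Let $|\cX|=|\cY|=|\cZ|=q\geq3$. For every $n$ there is a nonempty open set of sources that satisfy (\ref{test}) at all blocklengths up to $n$, although almost all of them have $S>0$.

\section{Proofs}

For a strictly positive function $m$ on $\cZ^n$ and a real function $N$ on $\cZ^n$, write
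\[
|N|_m^2=\sum_{z^n}\frac{N(z^n)^2}{m(z^n)} .
\]
The hypothesis $S=0$ will be used only through the next lemma.

\medskip
\noindent{\bf Lemma 1:} Suppose that $S=0$. Let $u,h$ be real functions on $\cX^n$ and $w,k$ real functions on $\cY^n$, with $u,w>0$, and put $m=u*w$. Then
\begin{align}
4\langle h,k\rangle&\leq|h*w+u*k|_m^2,\label{quad}\\
|\langle h,k\rangle|&\leq|h*w|_m\,|u*k|_m .\label{cs}
\end{align}

\noindent{\it Proof:} In (\ref{test}) take $a_0=u+th$, $a_1=u-th$, $b_0=w+tk$ and $b_1=w-tk$, with $t$ small. The left side equals
\[
\langle u,w\rangle+t^2\Big(\langle h,k\rangle-\tfrac12|h*w+u*k|_m^2\Big)+O(t^4).
\]
The right side is at most the arithmetic mean of its two factors, which is $\langle u,w\rangle-t^2\langle h,k\rangle$. This gives (\ref{quad}). For (\ref{cs}), replace $k$ by $\lambda k$ in (\ref{quad}), use the triangle inequality, and optimize over real $\lambda$. \done

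\subsection{Proof of Theorem 1}

The real parts of $h,k$ also satisfy $h*w=u*k$, and so do the imaginary parts. Apply (\ref{quad}) to each of these two pairs with the sign of $k$ reversed. The right side vanishes, and adding the results gives ${\rm Re}\,\langle h,\bar k\rangle\geq0$.

The $n$-fold tensor powers satisfy $h^{\otimes n}*w^{\otimes n}=u^{\otimes n}*k^{\otimes n}$. The same argument therefore gives
\[
{\rm Re}\,\big(\langle h,\bar k\rangle^n\big)\geq0\qquad\mbox{for all $n\geq1$}.
\]
Only nonnegative real numbers have this property. Taking $h=h_1+\ii h_2$ and $k=k_1+\ii k_2$ yields (\ref{recip}). \done

\subsection{Proof of Theorem 2}

Let $\cE\subseteq\R^{\cZ}$ be the span of the vectors $P(x,y,\cdot)$, and let $\cF$ be its dual space. We write $\one\in\cF$ for the functional $N\mapsto\sum_zN(z)$. Define the cone
\[
{\cal C}=\Big\{\sum_{x,y}\mu(x,y)P(x,y,\cdot):\ \mu>0\Big\}.
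\]
For $m\in{\cal C}$, let $\|\cdot\|_m$ be the Euclidean norm on $\cF$ dual to the norm $|\cdot|_m$ on $\cE$. The associated inner product of $\one$ with $\varphi\in\cF$ is $\varphi(m)$. Under (a), we have $\cE=\cF=\R^{\cZ}$ and $\|\varphi\|_m^2=\sum_zm(z)\varphi(z)^2$.

\medskip
\noindent{\bf Lemma 2:} Let $d_1,\ldots,d_r\in\cF$ be nonzero, with sum $\one$. Suppose that $d_j(P(x,y,\cdot))=\alpha_j(x)\beta_j(y)$ for some functions $\alpha_j,\beta_j$, and that
\begin{equation}
\Big\|\sum_j\omega_jd_j\Big\|_m^2\leq\sum_j\omega_j^2\,d_j(m)\qquad\mbox{for all }\omega\in\R^r
\label{dom}
\end{equation}
and all $m\in{\cal C}$. Then (ii) holds.

\medskip
\noindent{\it Proof:} By (\ref{dom}), $d_j(m)>0$ on ${\cal C}$. Passing to limits gives $\alpha_j(x)\beta_j(y)\geq0$. Hence $P_{XYJ}(x,y,j)=\alpha_j(x)\beta_j(y)$ is a pmf which extends $P_{XY}$ and satisfies $X\mk J\mk Y$.

Feed the channels $P_{Z|XY}$ and $P_{J|XY}$ with a strictly positive pmf on the support of $P_{XY}$. The resulting pmf of $Z$ is some $m\in{\cal C}$, and that of $J$ is $(d_j(m))_j$. A perturbation of the input changes these by some $N\in\cE$ and by $(d_j(N))_j$. With $\omega_j=d_j(N)/d_j(m)$, inequality (\ref{dom}) gives
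\[
\sum_j\frac{d_j(N)^2}{d_j(m)}=\Big(\sum_j\omega_jd_j\Big)(N)
\leq\Big(\sum_j\frac{d_j(N)^2}{d_j(m)}\Big)^{1/2}|N|_m .
\]
Thus $\sum_jd_j(N)^2/d_j(m)\leq|N|_m^2$. This says that $H(Z)-H(J)$ has nonpositive second derivatives as a function of the input pmf, and so is concave. As observed in \cite{vD}, Jensen's inequality then gives $I(U\wedge Z)\geq I(U\wedge J)$. \done

Multiplying (\ref{psd}) by $\mu(x,y)$ and summing gives (\ref{dom}), so (iii) implies (ii). By Fact 2, (ii) implies (i). From now on we assume that $S=0$, and prove (ii) and, under (a), (iii).

\medskip
\noindent{\it Step 1: A normalization.} We claim that we may assume
\begin{equation}
\{h*1:\ h\in\R^{\cX}\}=\cE .
\label{onto}
\end{equation}
This is immediate under (a), and also when $\dim\cE=1$. So let $\dim\cE=2$.

Suppose that $\{h*w:h\in\R^{\cX}\}=\cE$ for some $w>0$. Then replace $P$ by the pmf proportional to $w(y)P(x,y,z)$. This preserves (\ref{test}), the space $\cE$ and the channel $P_{Z|XY}$. Any channel $P_{J|XY}$ that satisfies (ii) for the new source also satisfies it for the old one.

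If there is no such $w$, then $\sum_yw(y)A_y$ has rank at most one for all $w>0$, and hence for all real $w$. The nonzero matrices in such a linear space share either their row space or their column space. The first possibility would give $\dim\cE=1$. The second makes $X$ independent of $(Y,Z)$, and then (ii) holds with constant $J$. This proves the claim.

\medskip
\noindent{\it Step 2: The estimator at terminal $\cZ$ is unique.} For a real function $b$ on $\cY^n$, let $\Pi_b:\cF^{\otimes n}\to\R^{\cX^n}$ be the transpose of the map $h\mapsto h*b$. Thus
\[
\sum_{x^n}h(x^n)(\Pi_b\varphi)(x^n)=\varphi(h*b).
\]
For $n=1$, the map $\Pi_1$ is injective by (\ref{onto}). Fix a left inverse $\Lambda$ of $\Pi_1$, and for every $n$ put $T_b=\Lambda^{\otimes n}\Pi_b$. This operator on $\cF^{\otimes n}$ is linear in $b$. Moreover $T_1=I$, and $T_{b\otimes b'}=T_b\otimes T_{b'}$.

Let $w>0$ be such that $T_w$ is invertible. Then $\Pi_w$ is injective, so $h\mapsto h*w$ maps onto $\cE^{\otimes n}$. By (\ref{cs}), for each $k$ the rule
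\[
M_{w,k}(h*w)=\langle h,k\rangle
\]
defines a functional $M_{w,k}\in\cF^{\otimes n}$. The rule says that $\Pi_wM_{w,k}=\Pi_k\one$. Applying $\Lambda^{\otimes n}$, and using (\ref{cs}) again, we obtain
\begin{equation}
M_{w,k}=T_w^{-1}T_k\one,\qquad
|M_{w,k}(N)|\leq|N|_{u*w}\,|u*k|_{u*w}
\label{M}
\end{equation}
for all $N\in\cE^{\otimes n}$ and all $u>0$.

\medskip
\noindent{\it Step 3: Commutativity.} Take $n=1$, $u>0$, and $w$ close to $1$. Given $k_1$ and $k_2$, choose $h_1$ and $h_2$ with $h_1*w=u*k_1$ and $h_2*w=u*k_2$. Then (\ref{recip}) reads
\[
M_{w,k_2}(u*k_1)=M_{w,k_1}(u*k_2).
\]
Since $u>0$ is arbitrary, $\Pi_{k_1}M_{w,k_2}=\Pi_{k_2}M_{w,k_1}$. Put $k_1=k$, $k_2=1$ and $w=1-\epsilon a$, where $a\in\R^{\cY}$. Expanding (\ref{M}) in powers of $\epsilon$ gives
\begin{equation}
\Pi_kT_a^{\ell}\one=\Pi_1T_a^{\ell}T_k\one,\qquad \ell\geq0 .
\label{series}
\end{equation}

We show by induction on $\ell$ that
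\[
\Phi(a_0,\ldots,a_\ell)=T_{a_0}T_{a_1}\cdots T_{a_\ell}\one
\]
is symmetric in its arguments. The case $\ell=0$ is trivial. By the induction hypothesis, $\Phi$ is symmetric in $a_1,\ldots,a_\ell$. Applying $\Lambda$ to (\ref{series}) gives $\Phi(k,a,\ldots,a)=\Phi(a,\ldots,a,k)$. Hence $\Phi$ agrees with its full symmetrization at every point $(k,a,\ldots,a)$. By polarization in $a$, the two agree everywhere.

Let $\cV\subseteq\cF$ be the span of all these vectors. The operators $T_b$ preserve $\cV$ and commute on it. By polarization, $\cV$ is spanned by the vectors $T_a^\ell\one$. So (\ref{series}) gives
\begin{equation}
\Pi_k=\Pi_1T_k\quad\mbox{on }\cV .
\label{fact}
\end{equation}
Let $\cT$ be the commutative real algebra generated by the restrictions of the $T_b$ to $\cV$. The map $\tau\mapsto\tau\one$ is a linear bijection from $\cT$ to $\cV$, and we use it to identify the two spaces.

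\medskip
\noindent{\it Step 4: A bound that is uniform in $n$.} Fix single-letter functions $u,b>0$ with $\langle u,b\rangle=1$ and $T_b$ invertible. Put $m=u*b$. Write $\|\cdot\|$ for $\|\cdot\|_m$, and also for its tensor powers and their complexifications.

Let $b_1,\ldots,b_K>0$ be single-letter functions, and put $W_\ell=T_b^{-1}T_{b_\ell}\in\cT$. We claim that
\begin{equation}
\Big\|\Big(I+\sum_{\ell=1}^Kt_\ell W_\ell^{\otimes n}\Big)^{-1}\Big\|\leq1
\label{res}
\end{equation}
for all $n$ and all $t_1,\ldots,t_K>0$ for which the inverse exists in $\cT^{\otimes n}$.

To see this, apply (\ref{M}) to the functions
\[
u^{\otimes n},\qquad k=b^{\otimes n},\qquad w=b^{\otimes n}+\sum_\ell t_\ell\,b_\ell^{\otimes n}.
\]
The operator $T_w$ is invertible outside a proper algebraic set of $(t_\ell)$, since it is invertible when all $t_\ell=0$. Outside that set, $M_{w,k}$ is the element in (\ref{res}). Now $u^{\otimes n}*w\geq m^{\otimes n}$ and $u^{\otimes n}*k=m^{\otimes n}$, which is a pmf. So (\ref{M}) gives $|M_{w,k}(N)|\leq|N|_{m^{\otimes n}}$, which is (\ref{res}). The remaining values of $(t_\ell)$ follow by continuity.

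\medskip
\noindent{\it Step 5: The algebra $\cT$ is $\R^r$.} In this step take $u=b=1$ and $K=1$. Then (\ref{res}) bounds $(I+tT_a^{\otimes n})^{-1}$ for every $a>0$ and all but finitely many $t>0$.

A finite-dimensional commutative real algebra is a product of local algebras. Hence, unless it is isomorphic to some $\R^r$, it has a homomorphism $\chi$ onto $\mathbb{C}$ or onto $\R[\varepsilon]/(\varepsilon^2)$. Suppose that $\cT$ has one. Then $\chi(T_k)\notin\R$ for some $k$. Let $a=1+\epsilon k$, with $\epsilon\neq0$ small.

If $\chi$ maps onto $\mathbb{C}$, choose $n$ large and $\epsilon$ such that $\chi(T_a)$ has argument $\pm\pi/n$. The product of $n$ copies of $\chi$ sends $(I+tT_a^{\otimes n})^{-1}$ to $1/(1-t|\chi(T_a)|^n)$. This is unbounded in $t$, contrary to (\ref{res}).

In the other case, $\chi(T_a)=\lambda(1+\nu\varepsilon)$ with $\lambda>0$ and $\nu\neq0$. Put $t=e^s\lambda^{-n}$ and $\psi(s)=1/(1+e^s)$. Then $\chi^{\otimes n}$ sends $(I+tT_a^{\otimes n})^{-1}$ to $\psi(s+\nu\varepsilon_1+\cdots+\nu\varepsilon_n)$. The coefficient of $\varepsilon_1\cdots\varepsilon_n$ in this expression is $\nu^n\psi^{(n)}(s)$. Extracting that coefficient is the $n$-th tensor power of a fixed linear functional on $\cT$. So (\ref{res}) and continuity in $s$ give $|\psi^{(n)}(0)|\leq C^n$ for all $n$, with a constant $C$. Then $\psi$ would be entire, which it is not.

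Therefore $\cT\cong\R^r$. Let $d_1,\ldots,d_r$ be its minimal idempotents, regarded as elements of $\cV$. They are nonzero and have sum $\one$. Also
\[
T_ad_j=\beta_j(a)\,d_j,\qquad \beta_j(a)=\sum_y\beta_j(y)a(y),
\]
for certain functions $\beta_j$ on $\cY$. These are distinct because the $T_a$ generate $\cT$, and each sums to $1$ because $T_1=I$. If $\beta_j(a)<0$ for some $a>0$, then $1/(1+t\beta_j(a))$ is unbounded in $t$, contrary to (\ref{res}) with $n=1$. Hence each $\beta_j$ is a pmf. With $\alpha_j=\Pi_1d_j$, equation (\ref{fact}) gives
\begin{equation}
d_j(P(x,y,\cdot))=\alpha_j(x)\beta_j(y).
\label{prod}
\end{equation}

\medskip
\noindent{\it Step 6: Inequality (\ref{dom}) holds for $m=u*b$.} Return to general $u,b$ as in Step 4. Identify $\cT^{\otimes n}$ with the functions of $j^n\in\{1,\ldots,r\}^n$, using the basis $d_{j_1}\otimes\cdots\otimes d_{j_n}$. Then $W_\ell(j)=\beta_j(b_\ell)/\beta_j(b)>0$.

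We first show that $b_1,\ldots,b_r>0$ can be chosen so that $\log W_1,\ldots,\log W_r$ form a basis of $\R^r$. Otherwise there is a nonzero $c\in\R^r$ for which $\sum_jc_j\log\beta_j(a)$ is constant on $\{a>0\}$. Choose $k$ so that the numbers $\beta_j(k)$ are distinct and nonzero, and differentiate along $a=1+\tau k$. This gives
\[
\sum_j\frac{c_j\,\beta_j(k)}{1+\tau\beta_j(k)}=0\qquad\mbox{for all small }\tau .
\]
The poles are distinct, so $c=0$, a contradiction. Fix such $b_1,\ldots,b_r$, and take $K=r$.

For $s\in\R^r$, put $\Psi(s)=1/(1+\sum_\ell e^{s_\ell})$. Let $\Sigma(j^n)\in\R^r$ have the components $\sum_{i=1}^n\log W_\ell(j_i)$, $1\leq\ell\leq r$. Then (\ref{res}) says that
\begin{equation}
\|\Psi(s+\Sigma)\|\leq1\qquad\mbox{for all }s\in\R^r .
\label{Psi}
\end{equation}
Let $1_B\in\R^r$ denote the indicator of $B\subseteq\{1,\ldots,r\}$, and define
\[
\kappa(s)=\sum_{B}(-1)^{|B|}\,\Psi\big(s+(\log2)1_B\big)
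=\int_0^\infty e^{-\lambda}\prod_{\ell=1}^r\Big(e^{-\lambda e^{s_\ell}}-e^{-2\lambda e^{s_\ell}}\Big)\,d\lambda .
\]
Each factor in the product lies in $(0,1)$. Keeping only the $\ell$-th factor bounds the integral by $e^{s_\ell}/[(1+e^{s_\ell})(1+2e^{s_\ell})]\leq e^{-|s_\ell|}$. Hence
\[
0<\kappa(s)\leq e^{-|s|_\infty}.
\]
In particular, $\hat\kappa(\theta)=\int\kappa(s)e^{-\ii\theta\cdot s}ds$ is nonzero for all $\theta$ near $0$. A change of variable gives
\begin{equation}
\hat\kappa(\theta)\,e^{\ii\theta\cdot\Sigma}=\int_{\R^r}\kappa(s+\Sigma)\,e^{-\ii\theta\cdot s}\,ds .
\label{fourier}
\end{equation}

We bound the norm of the integrand in two ways. By (\ref{Psi}), it is at most $2^r$. Also, every function $\varphi$ of $j^n$ has norm at most $(\sum_j\|d_j\|)^n\max|\varphi|$, and $|\Sigma|_\infty=O(n)$. So the norm of the integrand is at most $C^ne^{-|s|_\infty}$, for a constant $C>1$. The right side of (\ref{fourier}) therefore has norm at most
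\[
\int_{\R^r}\min\{2^r,\;C^ne^{-|s|_\infty}\}\,ds=O(n^r).
\]
On the left side, $e^{\ii\theta\cdot\Sigma}$ is the $n$-th tensor power of $e^{\ii\omega}$, where $\omega=\sum_\ell\theta_\ell\log W_\ell$. Taking $n$-th roots and letting $n\to\infty$, we obtain
\[
\|e^{\ii\omega}\|\leq1\qquad\mbox{for all $\omega\in\R^r$ near $0$}.
\]

Now let $\omega\in\R^r$ be arbitrary. Recall that $\|\one\|=1$, and that the inner product of $\one$ with $\varphi$ is $\varphi(m)$. Hence, for small $\epsilon$,
\[
1\geq\|\cos\epsilon\omega\|^2+\|\sin\epsilon\omega\|^2
=1+\epsilon^2\Big(\|\omega\|^2-\sum_j\omega_j^2\,d_j(m)\Big)+O(\epsilon^4).
\]
This is (\ref{dom}) for $m=u*b$. Both sides of (\ref{dom}) are continuous and homogeneous of degree one in $m$, and $T_b$ is invertible for a dense set of $b$. So (\ref{dom}) holds for $m=u*b$ whenever $u,b>0$.

\medskip
\noindent{\it Step 7: Conclusion.} Under (a), both sides of (\ref{dom}) are linear in $m$. Letting $u$ and $b$ tend to point masses gives (\ref{psd}). Together with (\ref{prod}), this proves (iii), and hence (ii).

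Under (b), normalize the vectors of $\cE$ to have sum $1$. The nonzero vectors $P(x,y,\cdot)$ then have as convex hull a point or a segment, and ${\cal C}$ becomes its relative interior. The normalized vectors $u*b$ with $u,b>0$ form a connected subset of it, whose closure contains every normalized $P(x,y,\cdot)$. They therefore fill the relative interior. Thus (\ref{dom}) holds on all of ${\cal C}$, and (ii) follows from (\ref{prod}) and Lemma 2. \done

\subsection{Proof of Theorem 3}

By Fact 1, the set of sources with $S=0$ is closed, hence measurable. After discarding a null set, we may assume that $P>0$ and that $P_{XZ}$ and $P_{YZ}$ have maximal rank.

Let ${\cal H}$ be the space of real pairs $(h,k)$ with $h*1=1*k$. It depends only on $P_{XZ}$ and $P_{YZ}$, it contains $(1,1)$, and
\[
\dim{\cal H}\geq|\cX|+|\cY|-|\cZ|\geq3 .
\]
The pairs with $k$ constant form a subspace of dimension $1+\max\{0,|\cX|-|\cZ|\}$, which is smaller than $\dim{\cal H}$. The same holds for the pairs with $h$ constant. So there is a pair $(h_1,k_1)\in{\cal H}$ in which neither function is constant. Choose $(h_2,k_2)\in{\cal H}$ outside the span of $(1,1)$ and $(h_1,k_1)$.

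Let $[\,\cdot\,]$ denote the class of a function modulo constants. Then $[h_1]\otimes[k_2]\neq[h_2]\otimes[k_1]$. Indeed, equality would make $(h_2,k_2)-c(h_1,k_1)$ a pair of constants for some $c$, and a pair of constants in ${\cal H}$ is a multiple of $(1,1)$. Consequently
\[
G\mapsto h_1^{\sf T}Gk_2-h_2^{\sf T}Gk_1
\]
is a nonzero linear functional on the $|\cX|\times|\cY|$ matrices $G$ with zero row and column sums.

Adding $G(x,y)/|\cZ|$ to $P(x,y,z)$ leaves $P_{XZ}$ and $P_{YZ}$ unchanged, and adds $G$ to $P_{XY}$. Within each such affine family of sources, (\ref{recip}) confines those with $S=0$ to a hyperplane. Fubini's theorem gives the first assertion.

For the second assertion, and for Theorem 4, we use the following source. Let $|\cX|=|\cZ|=q$. Take strictly positive, linearly independent pmfs $\alpha_1,\ldots,\alpha_q$ on $\cX$, and distinct, strictly positive pmfs $\beta_1,\ldots,\beta_q$ on $\cY$. Let $D=(D(z,j))$ be a stochastic matrix with positive entries, close to the identity. Define $P_0$ by
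\begin{equation}
\sum_zP_0(x,y,z)D(z,j)=\tfrac1q\,\alpha_j(x)\beta_j(y).
\label{base}
\end{equation}
Then $P_0$ is a strictly positive pmf, and for it $A^{-1}A_y=D\,{\rm diag}(\beta_j(y))\,D^{-1}$.

Now let $\cY=\{0,1\}$. For $P=P_0$, the matrix $A^{-1}A_1$ has distinct real eigenvalues. The components of $\one$ in its eigenspaces are the columns of $D$, which are positive. Both properties persist for $P$ near $P_0$. These components then define a channel from $Z$ to a rv $J$. Since $A^{-1}A_0=I-A^{-1}A_1$, we have $X\mk J\mk Y$. Hence $S=0$ by Fact 2. \done

\subsection{Proof of Theorem 4}

Take $P_0$ as in (\ref{base}), with $\beta_1,\ldots,\beta_q$ also linearly independent. Fix $n$. Let $\Delta_P$ be the right side of (\ref{test}) minus its left side, regarded as a function on the polytope of quadruples of pmfs $(a_0,a_1,b_0,b_1)$. For $P$ near $P_0$ it is smooth, jointly in $P$ and the quadruple, since $P>0$. Put $\rho^2=|a_0-a_1|^2+|b_0-b_1|^2$, with Euclidean norms. Below, $c$ denotes positive constants that depend only on $P_0$ and $n$, and $\osc$ denotes the maximum minus the minimum.

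We first show that $\Delta_{P_0}\geq c\rho^2$. For $j\in\{1,\ldots,q\}^n$, let $\alpha_j(a)$ and $\beta_j(b)$ be the expectations of $a$ and $b$ under the corresponding product pmfs. Put
\[
\xi_j=\log\frac{\alpha_j(a_0)}{\alpha_j(a_1)},\qquad
\eta_j=\log\frac{\beta_j(b_0)}{\beta_j(b_1)},\qquad
F=q^{-n}\sum_j\sqrt{\alpha_j(a_0)\alpha_j(a_1)\beta_j(b_0)\beta_j(b_1)} .
\]
For vectors $p,p'$ with entries in a compact subset of $(0,\infty)$, Lagrange's identity gives
\[
\sqrt{\textstyle\sum p\,\sum p'}-\sum\sqrt{pp'}\geq c\,\big(\osc\log(p/p')\big)^2 .
\]
Apply this first to $p_j=q^{-n}\alpha_j(a_0)\beta_j(b_1)$ and $p'_j=q^{-n}\alpha_j(a_1)\beta_j(b_0)$. It shows that the right side of (\ref{test}) exceeds $F$ by at least $c(\osc(\xi-\eta))^2$.

Next apply it, for each $j$, to the vectors $D^{\otimes n}(\cdot,j)\,(a_0*b_0)$ and $D^{\otimes n}(\cdot,j)\,(a_1*b_1)$, and sum over $j$. By (\ref{base}), each $e^{\xi_j+\eta_j}$ is an average of the values of $(a_0*b_0)/(a_1*b_1)$. So $F$ exceeds the left side of (\ref{test}) by at least $c(\osc(\xi+\eta))^2$.

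The linear map $a\mapsto(\alpha_j(a))_j$ is invertible. Hence $\osc\xi\geq c\,|a_0-\lambda a_1|$ for some scalar $\lambda$. As $a_0$ and $a_1$ both sum to $1$, it follows that $\osc\xi\geq c\,|a_0-a_1|$. Likewise $\osc\eta\geq c\,|b_0-b_1|$. Together these bounds give $\Delta_{P_0}\geq c\rho^2$.

For every $P$, the function $\Delta_P$ vanishes when $\rho=0$, and is unchanged when the indices $0$ and $1$ are exchanged. So it is an even function on the segment that joins a quadruple to its exchanged copy, and it vanishes at the midpoint. Taylor's theorem on this segment gives
\[
|\Delta_P-\Delta_{P_0}|\leq c^{-1}|P-P_0|\,\rho^2 .
\]
Thus $\Delta_P\geq0$ for all $P$ in a neighborhood of $P_0$. By homogeneity, (\ref{test}) holds there at blocklength $n$. It holds at smaller blocklengths as well, by taking functions that do not depend on the extra letters. By Theorem 3, almost every source in this neighborhood has $S>0$. \done

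\section{Discussion}

Theorem 2 leaves open the sources that satisfy neither (a), in either of its two forms, nor (b). The hypotheses enter in two places. They make the estimator of terminal $\cZ$ unique in Step 2, and they extend (\ref{dom}) from product inputs to all inputs in Step 7. We make no claim about the corrected conjecture when they fail. Our results also concern only whether the capacity is positive. They determine neither its value nor the two-key region studied in \cite{YN}.

\begin{thebibliography}{99}

\bibitem{YN} C.~Ye and P.~Narayan, ``The private key capacity region for three terminals,'' arXiv:cs/0511051, 2005.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' {\it IEEE Trans. Inform. Theory}, vol.~39, 1993.

\bibitem{M} U.~M.~Maurer, ``Secret key agreement by public discussion from common information,'' {\it IEEE Trans. Inform. Theory}, vol.~39, 1993.

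\bibitem{MW} U.~M.~Maurer and S.~Wolf, ``Unconditionally secure key agreement and the intrinsic conditional information,'' {\it IEEE Trans. Inform. Theory}, vol.~45, 1999.

\bibitem{GGK} A.~Gohari, O.~G\"unl\"u and G.~Kramer, ``Coding for positive rate in the source model key agreement problem,'' {\it IEEE Trans. Inform. Theory}, vol.~66, 2020.

\bibitem{OW} A.~Orlitsky and A.~Wigderson, ``Secrecy enhancement via public discussion,'' {\it Proc. IEEE Int. Symp. Inform. Theory}, 1993.

\bibitem{PGR} J.~Pauwels, N.~Gisin and R.~Renner, ``Bipartite bound information exists,'' arXiv:2607.25838, 2026.

\bibitem{GA} A.~A.~Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals, Part I,'' {\it IEEE Trans. Inform. Theory}, vol.~56, 2010.

\bibitem{AG} H.~Abin and A.~Gohari, ``On the source model key agreement problem,'' arXiv:2502.00294, 2025.

\bibitem{KM} J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in {\it Topics in Information Theory}, North-Holland, 1977.

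\bibitem{SBE} S.~Sun, D.~Bhatti and D.~Elkouss, ``Existence of bound secrecy in six-state quantum key distribution,'' arXiv:2611.37185, 2026.

\bibitem{MS} A.~Mishra and A.~Senthilkumar, ``Resolution of the BB84 bound-secrecy problem and exact limits of classical key distillation,'' arXiv:2612.06566, 2026.

\bibitem{CMM} F.~P.~Calmon, A.~Makhdoumi and M.~M\'edard, ``Fundamental limits of perfect privacy,'' {\it Proc. IEEE Int. Symp. Inform. Theory}, 2015.

\bibitem{vD} M.~van Dijk, ``On a special class of broadcast channels with confidential messages,'' {\it IEEE Trans. Inform. Theory}, vol.~43, 1997.

\end{thebibliography}

\end{document}
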